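\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\FMap}{FMap}
\DeclareMathOperator{\Mod}{Mod}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\renewcommand{\setminus}{\smallsetminus}

\begin{document}

\title{Quasi-isometry Types of Big Mapping Class Groups with Finitely Many Ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Sigma_m$ be the surface with $m\geq 2$ ends, all accumulated by genus. The mapping class group of $\Sigma_m$ has a well defined quasi-isometry type, with infinite asymptotic dimension and infinite coarse rank. We show that these groups are not all quasi-isometric: the group of the ladder $\Sigma_2$ is not quasi-isometric to the group of $\Sigma_m$ for any $m\geq3$. The invariant is a winding number at infinity, built from shift maps and a length function of Grant, Rafi and Verberne.
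\end{abstract}

\maketitle

\section{Introduction}

For $m\geq 2$, let $\Sigma_m$ be the connected orientable surface without boundary that has exactly $m$ ends, each accumulated by genus. Let $\Map(\Sigma_m)$ be its mapping class group. The surface $\Sigma_2$ is called the \emph{ladder}.

In Rosendal's theory \cite{Rose}, a Polish group generated by a coarsely bounded (CB) set has a word metric that is well defined up to quasi-isometry. Mann and Rafi \cite{MR} showed that $\Map(\Sigma_m)$ is such a group. The quasi-isometry classification of big mapping class groups is the subject of Problem 2.46(b) of the Kirby list \cite{K3}; see \cite[Section 1.2.2]{DHL} for its status. Its basic test case is whether the groups $\Map(\Sigma_m)$ are all quasi-isometric.

Earlier work separates big mapping class groups into a few broad classes. Some are bounded \cite{MR}, and some are unbounded and hyperbolic \cite{SC}. Bar-Natan and Verberne \cite{BV}, completing \cite{BQR}, showed that for stable surfaces all other CB generated examples have infinite coarse rank. None of this distinguishes the groups $\Map(\Sigma_m)$. By Grant, Rafi and Verberne \cite{GRV}, each contains quasi-flats of every dimension and has infinite asymptotic dimension (see also \cite{KS}). They are one-ended for $m=2$ \cite{OQW} and for $m\geq5$ \cite{BQR}. Moreover, the analogous groups $\operatorname{Homeo}(\omega\cdot m+1)$, $m\geq 2$, \emph{are} all quasi-isometric, by Domat, Hoganson and Lyman \cite{DHL}. For surfaces the answer is different.

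\begin{theorem}[Main Theorem]\label{Thm:Main}
For every $m\geq3$, the groups $\Map(\Sigma_2)$ and $\Map(\Sigma_m)$ are not quasi-isometric.
\end{theorem}

We separate them with the following property.

\begin{definition}[Winding map]\label{Def:Winding}
A \emph{winding map} on a metric space $X$ is a coarsely Lipschitz map $y\colon X\to\RR^2$ such that
\begin{itemize}
\item preimages of bounded sets are bounded; and
\item for some $r$, outside every bounded set there is a closed path with steps of size at most $r$ whose image, as a polygon, has non-zero winding number about $0$.
\end{itemize}
\end{definition}

We apply this to the ultrapower $\Map(\Sigma_m)^\omega$, taken without rescaling.

\begin{theorem}[The ladder]\label{Thm:Ladder}
The space $\Map(\Sigma_2)^\omega$ has a winding map.
\end{theorem}

\begin{theorem}[Three or more ends]\label{Thm:Three}
For $m\geq3$, the space $\Map(\Sigma_m)^\omega$ has no winding map.
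\end{theorem}

Both proofs rest on the main idea of \cite{GRV}. A homological length function counts the handles carried from one end to another, so independent shifts span an undistorted cube. In the ladder, we twist each of two shifts in two very different ways, and the four resulting squares surround the identity. With three ends, we attach a three-dimensional cube to each point of a loop and contract the loop far out along these cubes. For this we must decompose every loop into loops that each leave one end undisturbed. That is the main work of the paper.

Pushing loops outward along commuting directions is familiar in finite type; see \cite{ABDDY}. Our decomposition adapts the weak reductions of Casson and Gordon \cite{CG} and the thin position of Scharlemann and Thompson \cite{ST}. The retractions we use are versions of subsurface projection \cite{MM2}. Some care is needed because short loops of arcs need not have fillings of bounded size \cite{Webb}.

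Our argument does not separate the groups with $m\geq3$ from one another. That would call for a version of the decomposition for cycles of higher dimension.

\begin{question}
Can $\Map(\Sigma_m)$ and $\Map(\Sigma_n)$ be quasi-isometric for $3\leq m<n$?
\end{question}

\subsection*{Outline of the paper}
Section~\ref{Sec:Ultra} shows that having a winding map is a quasi-isometry invariant, which reduces Theorem~\ref{Thm:Main} to Theorems~\ref{Thm:Ladder} and~\ref{Thm:Three}. Section~\ref{Sec:Length} gives lower and upper bounds for the word metric, and Section~\ref{Sec:Ladder} treats the ladder. The decomposition is stated in Section~\ref{Sec:Graphs}. We prove it for cycles that stay near a multicurve in Section~\ref{Sec:Multicurve}, and in general in Section~\ref{Sec:Thin}. Theorem~\ref{Thm:Three} is deduced in Section~\ref{Sec:Three}.

\section{Ultrapowers}\label{Sec:Ultra}

Fix a non-principal ultrafilter $\omega$ on $\NN$. For a group $G$ with a word metric $d$, let $G^\omega$ be the set of sequences of $\omega$-bounded word length, identified when they agree $\omega$-almost everywhere. We give it the metric $\lim_\omega d$. A quasi-isometry $G\to G'$ induces a quasi-isometry $G^\omega\to (G')^\omega$.

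\begin{lemma}
If $f\colon X'\to X$ is a quasi-isometry and $y$ is a winding map on $X$, then $y\circ f$ is a winding map on $X'$.
\end{lemma}

\begin{proof}
Only the last condition needs checking. Apply a quasi-inverse of $f$ to a closed path in $X$. The two polygons in $\RR^2$ have sides of bounded length and are a bounded distance apart. If the path is far from the base point, both are far from $0$, so their winding numbers agree.
\end{proof}

From Section~\ref{Sec:Ladder} on, mapping classes, curves, graphs and subsurfaces are sequences of ordinary ones. We suppress the index and apply ordinary theorems index by index. We use the following terms.
\begin{itemize}
\item An object is \emph{standard} if it is $\omega$-almost everywhere constant. An integer is \emph{finite} if it is standard. Thus a finite graph has boundedly many edges, though they may be very long.
\item A subsurface is \emph{small} if it is relatively compact and its Betti numbers are finite.
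\item Paths, cycles and sums of cycles always have an ordinary finite length.
\end{itemize}
A small surface together with a finite graph in it is homeomorphic to a standard pair, because only finitely many combinatorial types can occur.

\section{The length function}\label{Sec:Length}

Let $\Sigma=\Sigma_m$. Let $P\subset\Sigma$ be a sphere with $m$ holes that separates the ends, and let $\Theta$ be a spine of $P$. A \emph{region} of a graph is a component of its complement in $\Sigma$. Let $U_i$ be the region of $\Theta$ containing the $i$-th end.

Let $G=\FMap(\Sigma)$ be the subgroup fixing every end, and let $\nu<G$ be the subgroup fixing $P$ pointwise. By \cite{MR}, $\nu$ is a CB neighborhood of the identity, and $G$ is generated by $\nu$ and a finite set. By \cite[Theorem 1.2]{GRV}, $G$ is quasi-isometric to $\Map(\Sigma)$. We work with $G$, its word metric $d$, and $|g|=d(1,g)$.

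Let $H$ be the quotient of $H_1(\Sigma;\ZZ/2)$ by the classes of separating curves. Then $H=\bigoplus H_i$, where $H_i$ is the image of the homology of $U_i$. The next lemma is the argument of \cite[Section 5.2]{GRV}, with $m$ sides in place of two.

\begin{lemma}\label{Lem:Lower}
There is $c>0$ such that if $i\neq j$ and $gU_i\cap g'U_j$ contains a subsurface of genus $t$, then $d(g,g')\geq ct$.
\end{lemma}

\begin{proof}
The function $\|g\|=\sum_i\dim H_i/(H_i\cap gH_i)$ is finite and subadditive, and it vanishes on $\nu$. So it is at most a constant times $|g|$. The subsurface gives a $2t$-dimensional subspace of $gH_i$ that meets $g'H_i$ trivially. Hence $\|g^{-1}g'\|\geq 2t$.
\end{proof}

We also need a bound in the other direction.

\begin{lemma}\label{Lem:Upper}
Suppose that $g\Theta\cup g'\Theta$ is a graph with at most $n$ edges, and that for $i\ne j$ each component of $gU_i\cap g'U_j$ has first Betti number at most $n$. Then $d(g,g')$ is bounded in terms of $n$.
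\end{lemma}

\begin{proof}
Take $g'=1$. Choose a compact connected $N$ containing $P$, $gP$ and all these components, such that each $U_i\cap N$ has positive genus. We can arrange that $(N,\Theta,g\Theta)$ has one of finitely many topological types. All choices below are made once for each type. Every component of $\Sigma\setminus N$ lies in $U_i\cap gU_i$ for some $i$.

Remove from each $U_i\cap N$ a planar piece that is cut off by one curve and contains $U_i\cap\partial N$. Call the result $N'$. Its complement consists of one neighborhood of each end, so up to $\nu$ there are finitely many possibilities for $N'$. Hence there is $s\in G$ of bounded length such that $sP\subset N'$ and $sU_i\cap N$ has the same genus as $gU_i\cap N$ for all $i$. By the classification of surfaces, $g\in\phi s\nu$, where $\phi\in\Mod(N)$ depends only on the type.

It remains to see that $\Mod(N)$ is generated by $\Mod(N')$ and the groups $\Mod(U_i\cap N)<\nu$, for then $\phi$ has bounded length. Build $N$ from $N'$ by attaching pairs of pants one at a time. Say $N_{k+1}$ is obtained from $N_k$ by attaching one in $U_i$. Capping a new boundary circle gives a surjection $\Mod(N_{k+1})\to\Mod(N_k)$, split by inclusion. By the Birman exact sequence \cite[Section 4.2]{FM}, the kernel is generated by a boundary twist and by disc-pushes along non-separating simple loops. Up to inversion, $\Mod(N_k)$ permutes these loops transitively, and one of them lies in $U_i$. The claim follows by induction.
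\end{proof}

A \emph{coloring} of a finite graph $\Gamma$ gives each region a color in $\{1,\dots,m\}$, so that the region containing the $i$-th end has color $i$. The graph $g\Theta$ has a unique coloring.

Suppose $\Gamma$ is connected and colored. A regular neighborhood of $\Gamma$ contains a sphere with $m$ holes that separates the boundary circles of the neighborhood according to color. Choose one for each combinatorial type of $\Gamma$, and let $q(\Gamma)\in G$ take $P$ to it. Outside the neighborhood, every region of color $i$ lies in $q(\Gamma)U_i$. Lemma~\ref{Lem:Upper} immediately gives the following.

\begin{lemma}\label{Lem:q}
The distance $d(g,q(g\Theta))$ is uniformly bounded. For connected colored graphs $\Gamma$ and $\Gamma'$, the distance $d(q(\Gamma),q(\Gamma'))$ is bounded in terms of the number of edges of $\Gamma\cup\Gamma'$ and the Betti numbers of the regions of $\Gamma\cup\Gamma'$ on which the colorings disagree. \qed
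\end{lemma}

\section{The Ladder}\label{Sec:Ladder}

In this section $m=2$, so $\Theta$ is a curve. For $i=1,2$, let $V_i\subset \overline U_i$ be a compact subsurface bounded by $\Theta$ and one other curve separating the ends. Choose the sequence $V_i$ so that it exhausts $\overline U_i$; in particular $V_i$ has infinite genus. Fix a standard non-separating curve $\gamma_i\subset U_i$.

We use two facts about the curve graph of $V_i$ \cite{MM1,MM2}. First, pseudo-Anosov classes have unbounded orbits. Second, if two curves cut $V_i$, the distance between their projections is bounded in terms of their intersection number, independently of the genus.

\begin{proof}[Proof of Theorem~\ref{Thm:Ladder}]
Let $A_i\subset G^\omega$ be the set of $g$ such that $g\Theta$ does not cut $V_i$. If $g\in A_i$, then $g\Theta$ cannot lie beyond $V_i$ in $U_i$, by Lemma~\ref{Lem:Lower}. Hence, up to isotopy,
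\begin{equation}\label{Eq:A}
gU_i\supset U_i\qquad\text{for } g\in A_i.
\end{equation}
Define $y_i(g)=\pm\, d(g,A_i)$. The sign is positive when the projection of $g\Theta$ to $V_i$ is at finite distance from $\gamma_i$, and negative otherwise. Adjacent elements outside $A_i$ have the same sign, so $y_i$ is $1$-Lipschitz. Put $y=(y_1,y_2)$.

Suppose $|y(g)|\leq \rho$, and choose $g_i\in A_i$ within $\rho$ of $g$. By \eqref{Eq:A}, the subsurface between $\Theta$ and $g_1\Theta$ lies in $g_1U_1\cap g_2U_2$. Its genus is at most $2\rho/c$ by Lemma~\ref{Lem:Lower}. So Lemma~\ref{Lem:Upper} bounds $|g_1|$, and hence $|g|$.

Take standard handle shifts $h_1,h_2$ whose supports are disjoint strips, each crossing $\Theta$ once, such that $h_i$ pushes $\Theta$ into $U_i$. Take $\phi_i\in\nu$ supported in $V_i$ and moving $\gamma_i$ an infinite distance in the curve graph of $V_i$. For $(s,t)\in\ZZ^2$, set
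\[
g(s,t)=\phi_1^{\epsilon(s)}\phi_2^{\epsilon(t)}h_1^{|s|}h_2^{|t|},
\]
where $\epsilon(s)=1$ for $s<0$ and $\epsilon(s)=0$ otherwise. The elements $h_2^{-|t|}\phi_1h_2^{|t|}$ and $h_1^{-|s|}\phi_2h_1^{|s|}$ lie in $\nu$. So neighboring lattice points have images a uniformly bounded distance apart.

The region $g(s,t)U_2$ contains $|s|$ handles of $U_1$. By \eqref{Eq:A} and Lemma~\ref{Lem:Lower}, $|y_1(g(s,t))|\geq c|s|$. The curve $h_1^{|s|}h_2^{|t|}\Theta$ is standard, and $\phi_2$ does not change projections to $V_1$. So $y_1(g(s,t))$ has the sign of $s$. The same holds for $y_2$ and $t$.

Therefore the boundary of $[-\rho,\rho]^2$ gives a closed path whose image winds once about $0$. Since $1\in A_1\cap A_2$, this path stays at distance at least $c\rho$ from $1$.
\end{proof}

\section{Admissible graphs}\label{Sec:Graphs}

From now on $m\geq3$. Fix a compact subsurface $\Sigma_0\supset P$ whose complement consists of one neighborhood $\Omega_i$ of each end, with connected boundary. Fix points $p_j\in\partial\Omega_j$ for $j=1,2,3$.

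In Sections~\ref{Sec:Graphs}--\ref{Sec:Thin}, graphs are finite, lie in $\Sigma_0$, and meet $\partial\Sigma_0$ only in the points $p_j$. Isotopies fix $\partial\Sigma_0$. We write $I(\Gamma)=\{j\mid p_j\in\Gamma\}$, and we regard multicurves as graphs.

\begin{definition}
A coloring is \emph{admissible} if, for each $i$, the image in $H$ of the homology of the regions of color $i$ is commensurate with $H_i$. That is, their intersection has finite codimension in both. A graph is \emph{admissible} if it has an admissible coloring. Two graphs are \emph{compatible} if they can be isotoped so that their union is a finite graph.
\end{definition}

If $g\in G^\omega$ and $g\Theta\subset\Sigma_0$, then $g\Theta$ is admissible, since $\|g\|$ and $\|g^{-1}\|$ are finite. Admissibility is preserved by enlarging a graph, by recoloring finitely many small regions, and by applying a homeomorphism with small support.

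\begin{lemma}\label{Lem:Small}
Let $Q$ be a connected subsurface with finitely many complementary components. If $Q$ lies in a region of color $i$ for one admissible coloring, and in a region of color $j\neq i$ for another, then $Q$ is small.
\end{lemma}

\begin{proof}
The surface $Q$ contains no end. The image of $H_1(Q)$ in $H$ is finite-dimensional, because $H_i\cap H_j=0$. The kernel is spanned by the boundaries of the complementary components.
\end{proof}

The lemma applies to the regions of a union of two admissible graphs, even if they cross infinitely often.

\begin{definition}
For $j=1,2,3$, the vertices of $E_j$ are the connected admissible graphs containing $p_j$, and its edges join compatible pairs. Let $E=E_1\cup E_2\cup E_3$. An integral $1$-cycle in $E$ is \emph{reducible} if it is a sum of cycles, each contained in a single $E_j$. Two paths or cycles are \emph{equivalent} if their difference is reducible.
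\end{definition}

\begin{theorem}[Decomposition]\label{Thm:Decomp}
Every cycle in $E$ is reducible.
\end{theorem}

The proof ends in Section~\ref{Sec:Thin}. Fix a component $\calE$ of $E$. For a multicurve $C$, let $N(C)$ be the subgraph of $\calE$ spanned by the vertices compatible with $C$. Call $C$ \emph{visible} if $N(C)\neq\emptyset$.

\subsection{Straightening}
Give $\Sigma_0$ a hyperbolic metric with strictly convex boundary. Multicurves are taken to be geodesic, with parallel components identified.

Given a vertex $\Gamma$, choose finitely many closed edge paths that fill a neighborhood of $\Gamma$, including loops based at each $p_j\in\Gamma$. Their geodesic representatives form a \emph{geodesic} vertex $\Gamma^*$, adjacent to $\Gamma$, with $I(\Gamma^*)=I(\Gamma)$. Geodesics minimize intersections. So if $\Gamma$ is compatible with $\Gamma'$, or with $C$, then $\Gamma^*\cup\Gamma'^*$, or $\Gamma^*\cup C$, is actually a finite graph.

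Straightening and inserting unions, we can therefore replace any cycle by an equivalent one whose vertices are geodesic and consecutively nested. A cycle in $N(C)$ stays in $N(C)$.

\subsection{Retraction to a multicurve}

\begin{lemma}\label{Lem:Retract}
Let $C$ be an admissible multicurve. To each geodesic vertex $\Gamma$ of $E$ one can assign a vertex $r_C(\Gamma)$, compatible with $C$ and with $I(r_C(\Gamma))=I(\Gamma)$, such that:
\begin{enumerate}
\item if $\Gamma\subset\Gamma'$, then $r_C(\Gamma)$ and $r_C(\Gamma')$ are compatible;
\item if $\Gamma$ is compatible with $C$, then it is compatible with $r_C(\Gamma)$;
\item given finitely many arcs or curves that meet $\Gamma$ finitely often and have interiors disjoint from $C$, we can draw $r_C(\Gamma)$ so that it meets them finitely often.
\end{enumerate}
\end{lemma}

\begin{proof}
Color $\Gamma$ and $C$ admissibly. Let $C_1$ be the union of the curves of $C$ that meet $\Gamma$. A \emph{piece} of $\Gamma$ is the closure of a component of $\Gamma\setminus C$. Each piece is a finite graph, though there may be infinitely many pieces. Choose finitely many, including those containing a vertex or a point $p_j$, whose union with $C_1$ is connected.

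Call a region of $\Gamma\cup C$ \emph{exposed} if it borders a curve of $C\setminus C_1$. There are finitely many exposed regions. One on which the two colorings disagree is small, by Lemma~\ref{Lem:Small}. For each boundary cycle of such a region that lies in $\Gamma\cup C_1$, add a copy pushed slightly into the region. Join the copy by a short arc to $C_1$ or to a piece, and add that piece too. The result is $r_C(\Gamma)$.

Use the color from $\Gamma$ on the exposed regions, less the collars cut off by the new curves. Use the color from $C$ everywhere else. This is constant on the regions of $r_C(\Gamma)$. It differs from the coloring of $C$ on finitely many small regions, so it is admissible.

A pushed curve meets an arc only near the points where that arc meets $\Gamma\cup C_1$. This gives (2) and (3). For (1), push the curves for $\Gamma$ much less than those for $\Gamma'$. Then the curves for $\Gamma'$ miss both $\Gamma$ and the curves for $\Gamma$. The curves for $\Gamma$ meet each piece of $\Gamma'$ finitely often.
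\end{proof}

\begin{lemma}\label{Lem:Connected}
Let $C$ be admissible and visible. Then $N(C)$ is connected and contains $r_C(\Gamma)$ for every geodesic vertex $\Gamma$ of $\calE$. If $C'$ is a visible multicurve meeting $C$ finitely often, then some vertex of $\calE$ is compatible with $C\cup C'$.
\end{lemma}

\begin{proof}
For the first assertions, apply $r_C$ to paths in $\calE$ that start in $N(C)$, and use (1) and (2). For the last, apply (3) to a geodesic vertex of $N(C')$ and the components of $C'\setminus C$.
\end{proof}

\section{Cycles compatible with a multicurve}\label{Sec:Multicurve}

In this section we prove the following special case of Theorem~\ref{Thm:Decomp}.

\begin{proposition}\label{Prop:Near}
If $C$ is an admissible multicurve, then every cycle in $N(C)$ is reducible.
\end{proposition}

Deleting curves from $C$ enlarges $N(C)$, so we may assume $C$ is minimal among admissible multicurves. Fix an admissible coloring of $C$. By minimality, the two sides of each curve have different colors and no region is small. Each region contains at most one $p_j$.

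\subsection{Patches}
A \emph{patch of color $i$} is a small connected essential subsurface $V\subset \Sigma_0\setminus C$ that can be isotoped into a region of color $i$ of some connected, admissibly colored graph. Annuli are allowed. A connected essential subsurface of a patch is a patch of the same color.

\begin{lemma}\label{Lem:Twist}
Let $V$ be a patch of color $i$, and let $h$ be supported in $V$. Let $\Gamma$ be a vertex of $E$ that is compatible with $\partial V$ and has $I(\Gamma)\neq\{i\}$. Then some vertex adjacent to both $\Gamma$ and $h\Gamma$ contains $p_j$ for all $j\in I(\Gamma)\setminus\{i\}$.
\end{lemma}

\begin{proof}
Let $O$ be the component of $\Sigma\setminus V$ containing the connected graph in the definition of a patch. Then $\Sigma\setminus O$ lies in a region of color $i$ of that graph. So $p_j\in O$ for $j\neq i$.

Isotope $\Gamma$ to meet $\partial O$ finitely often. Let $Z$ be $(\Gamma\cap O)\cup\partial O$, made connected by arcs in $O$ that meet $\Gamma$ finitely often. Color $O$ as $\Gamma$ does, and give the rest color $i$. By Lemma~\ref{Lem:Small} this changes the coloring of $\Gamma$ only on small regions. So $Z$ is admissible. It is compatible with $\Gamma$, and $hZ=Z$.
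\end{proof}

Let $\calT$ be the set of vertices of $E$ that contain $C$ and at least two of the points $p_j$. When dealing with $\calT$, we require isotopies to fix $C$ pointwise. We use two kinds of edges.
\begin{itemize}
\item A \emph{plain edge} joins two compatible graphs in $\calT$ that share at least two of the $p_j$.
\item A \emph{twist edge} with patch $V$ joins $\Gamma$ to $h\Gamma$. Here $\Gamma\in\calT$ contains all three $p_j$ and is compatible with $\partial V$, and $h$ is supported in $V$.
\end{itemize}
A \emph{$C$-path} is a path made of such edges. We realize a twist edge whose patch has color $i$ by any path in $E$ that lies in $E_j$ for every $j\neq i$. Such a path exists by Lemma~\ref{Lem:Twist}, and any two are equivalent.

\begin{lemma}\label{Lem:ToC}
Every cycle in $N(C)$ is equivalent to a $C$-cycle.
\end{lemma}

\begin{proof}
Assume the vertices are geodesic and consecutively nested. Color each vertex $\Gamma$ admissibly. Call a region of $\Gamma\cup C$ \emph{bad} if the two colorings disagree on it. Bad regions are small.

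The union of $\Gamma$, $C$ and the bad regions is connected. Indeed, a component missing $\Gamma$ would contain a curve of $C$. One side of this curve is bad, since the two sides have the same color for $\Gamma$ and different colors for $C$. That bad region does not border $\Gamma$, so it is a small region of $C$, and there are none.

A \emph{completion} of $\Gamma$ is a connected graph containing $\Gamma\cup C$ and all the $p_j$, which joins up the boundary components of each bad region within that region. Consecutive vertices of the cycle have a common completion. So it suffices to join two completions $\Gamma^+,\Gamma^{++}$ of $\Gamma$ by a $C$-path realized by graphs containing $\Gamma$. Such a path lies in $E_j$ for $j\in I(\Gamma)$, and is therefore equivalent to the path $\Gamma^+,\Gamma,\Gamma^{++}$.

Change one region $Q$ of $\Gamma\cup C$ at a time. If $Q$ is not bad, delete the old part in $Q$ and then insert the new part. The graph stays connected and loses at most one $p_j$, so these are plain edges.

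If $Q$ is bad, some homeomorphism supported in $Q$ makes the old part compatible with the new. Unless $Q$ is a disc, its core is a patch, with the color $i$ given to it by $\Gamma$. So we use a twist edge and then a plain edge. To realize the twist edge, pass through the graph obtained by deleting everything in the region of $\Gamma$ that contains $Q$. This graph is connected, and it contains $\Gamma$ and every $p_j$ with $j\neq i$.
\end{proof}

\subsection{Removing a patch}
For each region $R$ of $C$, give $\overline R\cap\Sigma_0$ its own hyperbolic metric with strictly convex boundary. Mark a point on each curve of $C$. A graph containing $C$ can then be straightened region by region, one component at a time, using closed geodesics and geodesics that end at marked points or at points $p_j$. In the rest of this section, $\Gamma^*$ denotes the result, with $C$ included.

Fix a patch $V$. Let $D$ be the geodesic multicurve representing $\partial V$ in the region containing $V$.

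\begin{lemma}\label{Lem:Rho}
There is a map $\rho$ from $C$-paths to $C$-paths, preserving $I(\Gamma)$, such that:
\begin{enumerate}
\item all vertices of an image path are compatible with $D$, and all its patches are disjoint from $D$;
\item plain edges go to plain edges;
\item a twist edge goes to a path of graphs containing all three $p_j$, whose patches are subsurfaces of the original patch;
\item if $\Gamma$ is compatible with $D$, then plain edges through $\Gamma^*$ join $\Gamma$ to $\rho(\Gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cut $\Gamma^*$ into pieces along $C\cup D$. Let $\rho(\Gamma)$ consist of $C$, the curves of $D$ that meet $\Gamma^*$, and finitely many pieces, chosen so that the result is connected and contains the same $p_j$ as $\Gamma$. Then (2) and (4) are immediate.

Consider a twist edge from $\Gamma$ to $h\Gamma$ with patch $V'$. We may assume $\Gamma$ meets $V'$. Let $Z$ be the straightening of $(\Gamma\setminus V')\cup\partial V'$. Either $Z$ is connected, or $V'$ is represented by a region of $Z$ and $Z\cup V'$ is connected. Both $\Gamma^*$ and $(h\Gamma)^*$ meet $Z$ finitely often. If $Z$ is connected, join $\rho(\Gamma)$ to $\rho(h\Gamma)$ through $\rho(Z)$.

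Otherwise, let $V''$ be the union of the components of $V'\setminus D$ that are not discs. There are finitely many, each with finitely many sides. Let $Z_1$ consist of $C$, the curves of $D$ meeting $Z\cup V'$, and finitely many pieces of $Z$. Include the pieces that border $V''$ or contain a point $p_j$. Discs have connected boundary, so we can choose the pieces so that $Z_1\cup V''$ is connected.

Both $\rho(\Gamma)$ and $\rho(h\Gamma)$ meet $Z_1$ finitely often. Add a finite graph in $V''$, compatible with $\rho(\Gamma)$, that makes $Z_1$ connected. Then apply a homeomorphism in each component of $V''$ in turn to make the result compatible with $\rho(h\Gamma)$. This is the required $C$-path.
\end{proof}

\begin{lemma}\label{Lem:Normal}
Let $\lambda$ be a $C$-cycle whose vertices are compatible with $D$ and whose patches are disjoint from $D$. Then $\lambda$ is equivalent to a $C$-cycle that uses only those patches of $\lambda$ that cannot be isotoped into $V$.
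\end{lemma}

\begin{proof}
Identify $V$ with a standard surface. For each curve of $D$, fix an origin for the twisting number about it (the annular projection of \cite{MM2}). Call a graph \emph{normal} if it is compatible with $D$, the arcs and curves in which its straightening meets $V$ are standard up to isotopy, and its twisting number about each curve of $D$ that it crosses is finite. We use three facts.

(a) Two compatible graphs, each compatible with $D$, are made normal by a single $g\in\Mod(V)$. Indeed, their straightenings together meet $V$ in a finite graph, and their twisting numbers about a curve they both cross differ by a finite amount.

(b) If $g\in\Mod(V)$ and both $\Gamma$ and $g\Gamma$ are normal, then they are compatible. They agree outside $V$, and are compatible inside $V$ up to twists about $D$. The twisting is finite about curves that $\Gamma$ crosses. Twists about the other curves fix $\Gamma$.

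(c) Suppose $\Gamma$ is normal and $h$ is supported in a patch $V'$ disjoint from $V$. Then $h'\Gamma$ is normal, where $h'$ is $h$ composed with suitable twists about the curves common to $\partial V'$ and $D$. This is because $h$ preserves the arcs in $V$, and changes twisting numbers about the remaining curves of $D$ by a bounded amount.

For each vertex $\Gamma$ of $\lambda$, choose a normal graph $\sigma(\Gamma)\in\Mod(V)\cdot\Gamma$. By (a) and (b), a plain edge of $\lambda$ gives a path of plain edges between the new vertices. By (b), so does a twist edge whose patch lies in $V$. By (b) and (c), any other twist edge gives a twist edge with the same patch, followed by a plain edge. This defines the new cycle.

Let $i$ be the color of $V$. Join each $\Gamma$ to $\sigma(\Gamma)$ by Lemma~\ref{Lem:Twist}. The difference of the two cycles is then a sum of one loop for each edge of $\lambda$. The loop of a plain edge lies in $E_j$, where $p_j$ is a shared point with $j\neq i$. The loop of a twist edge of color $i'$ lies in $E_j$ for $j\notin\{i,i'\}$.
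\end{proof}

\begin{lemma}\label{Lem:Product}
A $C$-cycle made of plain edges is reducible.
\end{lemma}

\begin{proof}
Straighten and insert unions, so that consecutive vertices are nested. For a region $R$ of $C$, call a graph in $\overline R$ \emph{full} if it is connected and contains $\partial R$ and any $p_j$ lying in $R$.

Define a graph $X_R$ whose vertices are the full graphs in $R$. Join $x$ and $x'$ by an edge for each common subgraph $z\supset\partial R$ such that $z$, together with full graphs in all the other regions, is connected. This condition does not depend on the choice of those full graphs.

The Cartesian product of the graphs $X_R$ maps to $E$, where an edge in the factor $X_R$ goes to the path $x\supset z\subset x'$. This path lies in $E_j$ whenever $p_j\notin R$. The cycles of a Cartesian product are generated by squares and by cycles in a single factor. Each generator involves at most two regions, so its image lies in some $E_j$.

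Finally, extend each nested pair of the given cycle to a graph that is full in every region. Two such extensions of a vertex $\Gamma$ are joined in the product by changing one region at a time, with $z=\Gamma\cap\overline R$. All graphs on this path contain $\Gamma$. So the cycle is equivalent to the image of a cycle in the product.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:Near}]
By Lemma~\ref{Lem:ToC}, it suffices to treat a $C$-cycle $\lambda$. Define the complexity of a patch of genus $g$ with $b$ boundary circles to be $3g+b$. It drops on passing to a non-isotopic connected essential subsurface. We induct on the largest complexity of a patch of $\lambda$, and then on the number of isotopy classes of patches with that complexity. The base case is Lemma~\ref{Lem:Product}.

Let $V$ be a patch of largest complexity. Write $\lambda$ as a concatenation of twist edges $e_s$ with patch $V$ and paths $\eta_s$ that do not use $V$. The endpoints of $e_s$ are compatible with $D$. Closing up with the plain edges of Lemma~\ref{Lem:Rho}(4), we get
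\[
\lambda=\sum_s(\eta_s-\rho\eta_s)+\sum_s(e_s-\rho e_s)+\rho\lambda .
\]
The cycles in the first sum do not use $V$ and have no new patch of largest complexity, so they are reducible by induction. Each cycle in the second sum lies in $E_j$ for any $j$ other than the color of $e_s$. The last term is reducible by Lemma~\ref{Lem:Normal} and induction.
\end{proof}

\section{Thin position}\label{Sec:Thin}

We now reduce Theorem~\ref{Thm:Decomp} to Proposition~\ref{Prop:Near}. A cycle sweeps out a surface in a product, and we compress that surface in finitely many steps.

\begin{definition}
A \emph{layer} is a small compact subsurface $K$ in the interior of $\Sigma_0$, with a coloring of $\Sigma\setminus K$ that extends to an admissible coloring of $\partial K$. Neither $K$ nor its complement may have a disc component. The layer is \emph{visible} if $\partial K$ is. A \emph{chain} is a sequence $K_0,\dots,K_n$ of visible layers, with $K_n$ isotopic to $K_0$, in which consecutive layers are nested and their colorings agree outside the larger one.
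\end{definition}

Given a chain, choose a vertex of $N(\partial K_{s-1}\cup\partial K_s)$ for each $s$. Join these vertices cyclically by paths in the graphs $N(\partial K_s)$. Lemma~\ref{Lem:Connected} shows that this is possible. Together with Proposition~\ref{Prop:Near}, it also shows that the resulting cycle is well defined up to equivalence. We call its class the \emph{class of the chain}.

If three visible layers are pairwise nested, the union of their boundaries is visible. So inserting one of them between the other two, or deleting it, does not change the class.

Let $F$ be the frontier of $\bigcup K_s\times[s,s+1]$ in $\Sigma_0\times[0,n+1]$. Then
\[
L=-\chi(F)=\sum_s|\chi(K_s)-\chi(K_{s+1})|
\]
is finite. A component of the difference of two consecutive layers is \emph{vertical} if it is an annulus joining the boundary of one to the boundary of the other. By deleting layers, we always arrange that the inclusions alternate in direction and that no difference is entirely vertical. This changes neither the class nor the isotopy class of $F$.

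Suppose $F$ has a compressing disc. If the disc lies on the side of the layers, put $B_s=K_s$. Otherwise let $B_s$ be the closure of $\Sigma_0\setminus K_s$. Call $B_s$ \emph{thick} if it contains both of its neighbors, and \emph{thin} if it is contained in both. For a thick $B$ with neighbors $B_\pm$, let $W_\pm$ be the closure of $B\setminus B_\pm$. All arcs below are essential and have their ends on $\partial B\setminus\partial\Sigma_0$.

\subsection{Weak reductions}
The next lemma is a version of the argument of Casson and Gordon \cite{CG}.

\begin{lemma}\label{Lem:CG}
After possibly exchanging signs, there are a thick $B$ and an arc $b\subset W_-$ such that, up to isotopy, either
\begin{enumerate}
\item $b$ is disjoint from an arc $a\subset W_+$; or
\item $b$ is disjoint from the union $A$ of the non-vertical components of $W_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
Isotope the compressing disc so that its boundary is in minimal position in $F$ with the curves $\partial B_s\times\{s+\frac12\}$. The thin levels are $\pi_1$-injective, so we may assume it meets them only in arcs. Let $\Delta$ be an outermost subdisc cut off by these arcs, or the whole disc if there are none.

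The disc $\Delta$ lies in a block between consecutive thin levels or ends of the product. We identify this block with $B\times[-1,1]$, where $B$ is its largest level. In the block, $F$ consists of $W_\pm\times\{\pm1\}$ and the sides. At most one arc of $\partial\Delta$ lies in a thin level, and we may assume it lies in $B_+\times\{1\}$.

If $\partial\Delta$ lay in the top or bottom face, it would bound a disc there. Then either the compressing disc would have inessential boundary in $F$, or there would be a bigon between $\partial\Delta$ and $\partial B_+$. So $\partial\Delta$ consists of $2k>0$ vertical segments, $k$ top arcs and $k$ bottom arcs. By minimal position, the bottom arcs are essential arcs in $W_-$. The top arcs are essential arcs in $W_+$, except for at most one \emph{special} arc that passes through $B_+$. In particular $B$ is thick.

Make the height function on $\Delta$ Morse, with distinct critical values. A regular level meets $\Delta$ in some circles and $k$ disjoint chords. A chord joining two consecutive vertical segments is isotopic in $B$ to the top or bottom arc between them. Call a level \emph{upper} if it has such a chord for a non-special top arc, and \emph{lower} if it has one for a bottom arc.

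Suppose $k\geq2$. Every regular level has two outermost chords, so it is upper or lower. Levels near the top are upper, and levels near the bottom are lower. Hence some upper level and some lower level are separated by at most one critical value. Their chords can be made disjoint in $B$, which gives (1).

Suppose $k=1$. Then the top arc is isotopic to the bottom arc $b$, and (1) holds unless the top arc is special. In that case it meets $W_+$ in two arcs $u,u'$ running from $\partial B$ to $\partial B_+$. Consider a neighborhood in $W_+$ of $u\cup u'$ and the circles of $\partial B_+$ on which they end. Its frontier consists of arcs with ends on $\partial B$, disjoint from the top arc. If one of them is essential, we have (1). If none is, then $u$ and $u'$ lie in vertical annuli, and we have (2).
\end{proof}

Let $B_b$ be $B$ cut along $b$. Let $B_a$ be $B$ cut along $a$ in case (1), and $B\setminus A$ in case (2). Let $B_{ab}$ be the result of both operations. In each case discard any disc components.

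These surfaces determine layers. When the layer grows, we restrict the coloring. When it shrinks, we color each removed part as the neighbor $B_\pm$ does. This is consistent, since each removed part then has the color of the regions outside $B$ that it touches.

\begin{lemma}\label{Lem:Visible}
The arcs in Lemma~\ref{Lem:CG} can be chosen so that $B_a$, $B_b$ and $B_{ab}$ are visible.
\end{lemma}

\begin{proof}
Cutting along an arc in an annular component of $B$ creates no new boundary curve, and such an arc needs no change. So we consider only the other components of $B$, and we use geodesic representatives.

We begin with an observation. Let $\Gamma$ be a geodesic vertex of $\calE$. Let $\Lambda\subset B$ be a finite disjoint union of geodesic arcs and curves meeting $\Gamma$ finitely often. Since $W_+$ is small, the components of $\Lambda\cap W_+$ fall into finitely many isotopy classes. By Lemmas~\ref{Lem:Retract}(3) and~\ref{Lem:Connected}, the graph $\Gamma_+=r_{\partial B\cup\partial B_+}(\Gamma)$ is a vertex of $\calE$ that meets representatives of these classes finitely often. So we can identify $W_+$ with a standard surface in which both $\Gamma_+\cap W_+$ and these classes are standard. Cutting $B$ along any standard arc of $W_+$ then gives a visible layer, as $\Gamma_+$ shows. The same holds with the signs exchanged.

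In case (1), apply the observation with $\Gamma\in N(\partial B\cup\partial B_-)$ and $\Lambda=\partial B_-$. The components of $b\cap W_+$ lie in $W_+\cap W_-$. Those in disc components of $W_+\cap W_-$ are standard. The other components of $W_+\cap W_-$ are finitely many standard subsurfaces. So a homeomorphism supported in them makes all components of $b\cap W_+$ standard. Apply it to both $a$ and $b$; they remain disjoint and remain in $W_+$ and $W_-$.

Now $b\cap W_+$ is a standard arc system that misses an essential arc with ends on $\partial B$. It therefore misses a standard one, which we take as $a$. So $B_a$ is visible. In case (2), $B_a$ is isotopic to $B_+$ and is already visible.

Next apply the observation to $W_-$. In case (1), let $\Gamma=\Gamma_+^*$, and let $\Lambda$ be a geodesic segment representing $a$ that meets $\Gamma$ finitely often. In case (2), let $\Gamma\in N(\partial B\cup\partial B_+)$ and $\Lambda=\partial A\setminus\partial B$. Replace $b$ by a standard arc of $W_-$ that misses $\Lambda$ and has its ends on the same circles as before. Then the conclusion of Lemma~\ref{Lem:CG} still holds, and $B_b$ is visible.

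Finally, $\partial B\cup\partial B_a$ and $\partial B\cup\partial B_b$ are visible multicurves that meet finitely often. By Lemma~\ref{Lem:Connected}, some vertex is compatible with their union. The curves of $\partial B_{ab}$ are homotopic to finite edge paths in that union, so $B_{ab}$ is visible.
\end{proof}

\begin{proposition}\label{Prop:Thin}
Every chain has the same class as a chain with the same first layer whose surface $F$ is incompressible.
\end{proposition}

\begin{proof}
If $F$ is compressible, replace $B_-\subset B\supset B_+$ by
\[
B_-\subset B_b\supset B_{ab}\subset B_a\supset B_+ .
\]
This is a sequence of insertions and deletions of visible layers among pairwise nested triples, so the class is unchanged. There are three possible effects on $F$.
\begin{itemize}
\item The arcs $a$ and $b$ span the same annular component of $B$. Then $F$ loses a torus component and is otherwise unchanged.
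\item Otherwise, suppose the two operations together create a disc that neither creates alone. Then $L$ decreases.
\item In the remaining case, the parts of $B$ removed by the two operations are disjoint. The move exchanges their heights, so it changes $F$ by an isotopy.
\end{itemize}
Order the pairs $(L,\text{number of tori in }F)$ lexicographically. The first two cases decrease this pair, so they occur finitely often.

In the third case $F$ remains compressible on the same side, and we keep working on that side. As in \cite{ST}, we measure the thick levels. Let $c(B)$ be the sum of $1-2\chi$ over the components of $B$. Cutting along an essential arc and discarding discs decreases $c$. The move replaces the thick level $B$ by at most two thick levels of smaller $c$. (In case (2), $B_a$ is isotopic to $B_+$ and is not thick.)

Every level has Euler characteristic within $L$ of that of $B_0$. So all values of $c$ that arise lie in a range of finite length. The multiset of these values decreases lexicographically, and hence the third case cannot repeat forever.
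\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Decomp}]
Let $\Gamma_0,\dots,\Gamma_n=\Gamma_0$ be a closed path of geodesic vertices in $\calE$, each admissibly colored. Let $K(\Gamma)$ be a regular neighborhood of $\Gamma$ with complementary discs filled in, pushed into the interior of $\Sigma_0$.

Between $K(\Gamma_s)$ and $K(\Gamma_{s+1})$, insert the union of $K(\Gamma_s\cup\Gamma_{s+1})$ with the regions on which the two colorings disagree. This is a layer by Lemma~\ref{Lem:Small}. Both graphs are compatible with its boundary. We obtain a chain whose class is that of the given cycle.

As in the definition of $q$, the layer $K(\Gamma_0)$ contains disjoint curves $c_2,\dots,c_m$, compatible with $\Gamma_0$, such that $c_j$ cuts off a neighborhood of the $j$-th end containing the regions of color $j$. Let $K_0$ be a union of annuli about these curves. Color the neighborhood cut off by $c_j$ with $j$, and the remaining region with $1$. Add $K_0$ at both ends of the chain. By Proposition~\ref{Prop:Thin}, we may now assume that $F$ is incompressible.

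Each component of $\Sigma_0\setminus\bigcup c_j$ contains a component of $\partial\Sigma_0$. So there are disjoint arcs with ends on $\partial\Sigma_0$ that cut $\Sigma_0$ into annuli about the $c_j$. Their products with the interval are discs, which we may take to be disjoint from $\partial F$. Since $F$ is incompressible and the product is irreducible, $F$ can be isotoped off these discs.

Every curve of every $\partial K_s$ is carried by $F$, so it is isotopic to some $c_j$. Hence $\Gamma_0$ is compatible with all the boundaries in the chain. The class of the chain is then represented by the constant path at $\Gamma_0$.
\end{proof}

\section{Three or more ends}\label{Sec:Three}

\begin{proof}[Proof of Theorem~\ref{Thm:Three}]
Suppose $y$ is a winding map on $G^\omega$. Let $\rho$ be large. There is a closed edge path $g_0,\dots,g_n=g_0$ with $|g_s|\geq\rho$ whose image has non-zero winding number. Choose $\Sigma_0$ so that its interior contains $P$ and every $g_sP$.

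\emph{A cycle in $E$.} Choose $j(s)\in\{1,2,3\}$ with $j(s)\neq j(s+1)$ cyclically. The graphs $g_s\Theta$ and $g_{s+1}\Theta$ have representatives whose union is connected and of uniformly bounded size. Join $p_{j(s)}$ to this union by an arc. Continuing along the union, we get arcs $f_s$ and $f'_s$ from $p_{j(s)}$ to $g_s\Theta$ and $g_{s+1}\Theta$ respectively, each stopping where it first meets that graph. The graphs
\[
g_s\Theta\cup f_s,\qquad g_{s+1}\Theta\cup f_s',\qquad g_{s+1}\Theta\cup f_s'\cup f_{s+1},\qquad g_{s+1}\Theta\cup f_{s+1}
\]
form a path in $E$, and these paths combine to a cycle $z$. For each edge of $z$, the quantities in Lemma~\ref{Lem:q} are bounded independently of $\rho$.

By Theorem~\ref{Thm:Decomp}, $z$ is a sum of cycles, each in a single $E_j$. Fix such a decomposition, and color each of its finitely many vertices admissibly.

\emph{The cubes.} In $\Omega_j$, choose nested subsurfaces of genus $1,2,3,\dots$. Take each to be bounded by a loop based at $p_j$, with the loops otherwise disjoint. For a vertex $\Gamma$ and $t\in\ZZ_{\geq 0}^{I(\Gamma)}$, let $\Gamma^t$ be $\Gamma$ together with the $t_j$-th loop for each $j\in I(\Gamma)$ with $t_j>0$. Give the subsurface that this loop bounds a fixed color other than $j$. Put $x(\Gamma,t)=q(\Gamma^t)$. By Lemma~\ref{Lem:Lower},
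\begin{equation}\label{Eq:Far}
|x(\Gamma,t)|\geq c\max_j t_j .
\end{equation}
A \emph{step} either changes one coordinate of $t$ by $1$, or changes $\Gamma$ along an edge to $\Gamma'$ when $t$ is supported in $I(\Gamma)\cap I(\Gamma')$. By Lemmas~\ref{Lem:q} and~\ref{Lem:Small}, a step moves $x(\Gamma,t)$ a distance that is bounded independently of $t$.

For the vertices and edges of $z$, this bound is a constant $M$ independent of $\rho$. We may also assume that each $x(\Gamma,0)$ is within $M$ of the corresponding $g_s$. So $|x(\Gamma,t)|\geq\rho-M-M\sum t_j$. Combined with \eqref{Eq:Far}, this shows that
\begin{equation}\label{Eq:Uniform}
|x(\Gamma,t)|\geq c'\rho-M'\qquad\text{for all }\Gamma\in z\text{ and all }t,
\end{equation}
where $c'>0$ and $M'$ are independent of $\rho$.

\emph{The winding number.} Let $\theta(\Gamma,t)\in\RR/\ZZ$ be the argument of $y(x(\Gamma,t))$. Recall that $y$ is coarsely Lipschitz and that preimages of bounded sets are bounded. By \eqref{Eq:Uniform}, we may assume $\rho$ was chosen so large that every step over $z$ changes $\theta$ by less than $1/100$.

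For an integer $R$, let $T(\Gamma)$ be the set of $t\in\{0,\dots,R\}^{I(\Gamma)}$ with $\max_j t_j=R$. It is the vertex set of a contractible union of faces of a cube. Let $\epsilon<1/100$ be less than the reciprocal of the length of every cycle in the decomposition. By \eqref{Eq:Far}, we can take $R$ so large that every step among the sets $T(\Gamma)$ changes $\theta$ by less than $\epsilon$. Then $\theta$ lifts to a function $\tilde\theta_\Gamma\colon T(\Gamma)\to\RR$ with increments less than $\epsilon$.

For an edge $e$ from $\Gamma$ to $\Gamma'$, the set $T(\Gamma)\cap T(\Gamma')$ is non-empty and connected. On it, $\tilde\theta_{\Gamma'}-\tilde\theta_\Gamma$ stays within $\epsilon$ of a single integer $w(e)$. Along a cycle of the decomposition lying in $E_j$, evaluate at the point with $t_j=R$ and all other coordinates zero. The differences telescope, so $w$ sums to zero along that cycle. Therefore
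\[
\sum_{e\in z}w(e)=0 .
\]

On the other hand, for $\Gamma\in z$ the lift $\tilde\theta_\Gamma$ extends over the whole cube $\{0,\dots,R\}^{I(\Gamma)}$, with increments less than $1/100$. So for $e\in z$ we can compute $w(e)$ at $t=0$. There, $\sum_{e\in z}w(e)$ is minus the winding number of the polygon with vertices $y(x(\Gamma,0))$. For large $\rho$ this winding number equals that of the polygon with vertices $y(g_s)$, which is non-zero. This contradiction proves Theorem~\ref{Thm:Three}, and with it Theorem~\ref{Thm:Main}.
\end{proof}

\end{document}
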